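# Low-frequency conductivity of a rigid pinned chain: interacting solitons and the failure of Mott's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature ac conductivity of a quantum elastic chain in a random pinning potential is generally believed to vanish as $\omega^2\ln^2\omega$. It is proved that this is false for a rigid chain. At any fixed disorder strength, the exponent governing $\omega\to0$ tends to 1 as the Luttinger parameter tends to zero. The cause is the exponentially weak repulsion between solitons. The bounds are uniform in the length of the chain and hold for the full Hamiltonian.

---

This Letter concerns the infrared response of a pinned density wave, equivalently a random-field $XY$ chain or a one-dimensional Bose glass. For small Luttinger parameter $K$, Fogler [1] argued that $\operatorname{Re}\sigma$ passes with decreasing frequency through an $\omega^4$ regime and a linear regime, and ends in the Mott–Halperin–Berezinskii (MHB) law $\omega^2\ln^2\omega$ [2]. He took the last law to be universal in the quantum glass. Later work supports this view. The instanton calculation of Ref. [3] reproduces his formula. The functional renormalization group [4], like the earlier variational method [5], gives $\omega^2$. Numerical results for interacting fermions outside the rigid limit are consistent with the MHB law [6]. The rigorous bound of Mott type [7] concerns free particles. Here I prove that the MHB law fails in the rigid chain, and that an almost linear law takes its place.

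*Model.*— In units where the stiffness, velocity and lattice constant equal one, the model of Ref. [1] is
$$H=-\frac{\hbar^2}{2}\sum_{x=1}^N\partial_{\phi_x}^2+V,\qquad V=\frac12\sum_{j=0}^{N-1}\theta_j^2+\sum_{x=1}^NU_x(\phi_x).\tag{1}$$
Here $\theta_j=\phi_{j+1}-\phi_j$ is the strain, $\phi_0=0$, and the right end is free. The pinning potential is $U_x(\phi)=-h_x\cdot(\cos\phi,\sin\phi)$. The components of the $h_x$ are independent centered Gaussians of variance $\Delta$. In these units $K=\hbar/2\pi$.

Let $E$ and $\Psi$ be the ground-state energy and wave function. The symbols $\mathbb P,\mathbb E$ refer to the ground-state path measure in imaginary time $s$, and a bar denotes the disorder average. Put $G_{xy}(s)=\operatorname{Cov}(\phi_x(0),\phi_y(s))$ and
$$G(s)=\frac1N\sum_{x,y}\overline{G_{xy}(s)}=\int e^{-\omega s}\nu(d\omega).$$
Apart from the squared charge, Kubo's formula for the integrated conductivity reads
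$$S_N(\omega)=\int_0^\omega\operatorname{Re}\sigma(\omega')\,d\omega'=\frac\pi\hbar\int_{[0,\omega]}\omega'\,\nu(d\omega').\tag{2}$$
The MHB law would give $S_N\sim\omega^3\ln^2\omega$.

**Theorem.** *For every $\Delta>0$ there is $M>1$ with the following property. Given $\eta\in(0,1)$, let $\hbar<\hbar_0(\Delta,\eta)$ and $\omega<\omega_0(\Delta,\eta,\hbar)$. Then:*

*(a) $S_N(\omega)\le\omega^{2-\eta}$ for all $N$.*

*(b) If $N\ge\ln^2\omega$, then $S_N(\omega')\ge\omega'^{\,2+\eta}$ for some $\omega'\in[\omega^M,\omega]$.*

Both bounds pass to every limit point as $N\to\infty$. Thus no bound $\operatorname{Re}\sigma=O(\omega^{a})$ with $a>1+\eta$ can hold. If $\operatorname{Re}\sigma=\omega^{a+o(1)}$, then $|a-1|\le\eta$.

The following heuristic picture is not used in the proof. A soliton tunnels over a distance $\ell$ with amplitude $e^{-\ell/l_s}$, where $l_s\sim KR_c$ and $R_c$ is the pinning length [1,8]. Two solitons at this distance repel with energy of order $e^{-\ell/R_c}$. At the Mott distance this is $\omega^{O(K)}\gg\omega$. The probability that a resonant pair of traps holds exactly one soliton is therefore set by the repulsion, and one power of $\omega$ is lost. This is the mechanism found by Shklovskii and Efros [9] for Coulomb forces. The point here is that short-range forces suffice. Exponents between 1 and 2 have also been predicted for highly excited many-body localized states [10].

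Below, the auxiliary parameters $\gamma,\kappa,\zeta$ are fixed first, in that order. Then $\hbar$ is taken small, and finally all lengths are taken large. Constants $c,C$ never depend on lengths.

*Path estimates.*— Four tools are needed.

First, the path measure is ferromagnetic, so the FKG inequality gives $G_{xy}\ge0$. If $F,F'$ depend on the sites of $J$ and are 1-Lipschitz in each variable, it also gives [11]
$$|\operatorname{Cov}(F(0),F'(s))|\le\sum_{x,y\in J}G_{xy}(s).\tag{3}$$

The second tool is the statistical tilt symmetry [12]. Let $X=\sum w_j\theta_j$ have time covariance $G_X$. A term $-\lambda X$ in $H$ is removed by shifting the strains, which only rotates the $h_x$. So $\overline E$ drops by exactly $\frac12\lambda^2\sum w_j^2$. Second-order perturbation theory and Fatou's lemma give $\int_0^\infty\overline{G_X}\,ds\le\frac\hbar2\sum w_j^2$. Since $G_X$ decreases,
$$\overline{G_X(s)}\le\frac{\hbar}{2s}\sum_jw_j^2.\tag{4}$$

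Third, let $F\ge0$ be a functional of the path on a finite time interval. Let $\mathcal T_F$ be the operator obtained by inserting $F$ in the Feynman–Kac integral for $e^{-s(H-E)/\hbar}$. Define $\mathbb E^*F=\|\mathcal T_F\|$, and write $\mathbb P^*$ for indicators. Then $\mathbb E F\le\mathbb E^*F$ and $\mathbb E^*1=1$. Moreover $\mathbb E^*$ is monotone and subadditive, obeys the Schwarz inequality, and is submultiplicative over disjoint time intervals.

For potentials $W_s\le H-E$ and vectors $g_s$, both piecewise constant in $s$,
$$\mathbb E^*e^{\int W_sds/\hbar}\le1,\qquad \mathbb E^*e^{\int g_s\cdot d\phi/\hbar}\le e^{\int|g_s|^2ds/2\hbar}.\tag{5}$$
The second bound holds because the real part of $e^{g\cdot\phi/\hbar}(H-E)e^{-g\cdot\phi/\hbar}$ is at least $-|g|^2/2$ [13].

Translating everything to the right of bond $j$ by $\pm2\pi$ shows that
$$H-E\ge\pm2\pi\theta_j-2\pi^2.\tag{6}$$
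Writing $\theta_j(0)=\int_0^1\theta_j\,ds-\int_0^1(1-s)\,d\theta_j$, we get $\mathbb E^*|\theta_j(0)|^k\le C_k$ for all $k$, uniformly in the fields and in $\hbar\le1$.

The fourth tool is a continuous-time form of cluster swapping [14]. Take two independent replicas $\phi,\phi'$ and set $d=\phi-\phi'$. Place Poisson *links* between $x$ and $x+1$ at rate $(d_xd_{x+1})_+/\hbar$. A *route* runs across links and along time lines on which $d\ne0$. *Clusters* are the components so connected, and $\leftrightarrow$ denotes connection.

Relative to a Poisson process of rate $|d_xd_{x+1}|/\hbar$, the joint weight depends on the signs of $d$ only through the rule that links join equal signs. We may therefore *flip*, that is, exchange the replicas on, any union of clusters selected from the unsigned data $(\phi+\phi',|d|,\text{links})$. Only the boundary values in time are affected. This remains true after $\phi'$ is shifted by a multiple of $2\pi$, provided site 1 is not flipped. For the unshifted stationary pair all clusters are bounded, by ergodicity, so their signs are independent. Hence
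$$G_{xy}(s)=\tfrac12\mathbb E\big[|d_x(0)d_y(s)|;\ (x,0)\leftrightarrow(y,s)\big].\tag{7}$$

*Barriers.*— For $0<\gamma\le\frac12$ put $D=D(\gamma)=1+\sqrt{2\Delta\ln(1/\gamma)}$. Let $V_I$ be the potential energy of an interval $I$ with free ends. Call $I$ a $\gamma$-*barrier* if $|h_x|\le D$ on $I$ and there is $\phi^0$ such that
$$V_I(\phi^0+u)-V_I(\phi^0)\ge\gamma\sum_{x\in I}(1-\cos u_x)\quad\text{for all }u.\tag{8}$$

**Lemma 1.** *An interval of $m$ sites is a $\gamma$-barrier with probability at least $e^{-\delta m}$, where $\delta=\gamma(2+D/\Delta)$.*

*Proof.* The event $\max|h_x|\le D-1$ has probability $(1-\gamma)^m$. On it, let $\phi^0$ minimize $V_I$, and replace $h_x$ by $h_x+\gamma(\cos\phi^0_x,\sin\phi^0_x)$. The result is a barrier. The added term is $\gamma$ times the gradient of the convex function $-\min V_I$. The map therefore expands distances, and hence volumes. The Gaussian density drops by at most the factor $e^{-\gamma Dm/\Delta}$. ∎

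The strains of $\phi^0$ satisfy
$$|\theta^0_j|\le\pi-\pi/(2+D).\tag{9}$$
Indeed, a $2\pi$ slip on bond $j$ costs $2\pi^2-2\pi|\theta_j^0|$. It leaves a force $2\pi$ on site $j$, whose relaxation gains at least $2\pi^2/(2+D)$.

In a barrier write $u=\phi-\phi^0$. The cell $\{x,x+1\}\times[k,k+1]$ is *good* if $|u-2\pi n|\le\rho$ on it for some integer $n$, and *bad* otherwise.

**Lemma 2.** *Given $\gamma$ and $\rho\le1/10$, there are $\Lambda_0$ and $c>0$ such that any set $\mathcal S$ of cells farther than $\Lambda_0$ from the ends of a barrier satisfies*
$$\mathbb P^*(\text{all cells of }\mathcal S\text{ are bad})\le e^{-c|\mathcal S|/\hbar}.$$
*The fields outside the barrier are arbitrary.*

*Proof.* For $J=[a,b]$, let $V_J^\circ$ be the energy of its bonds and interior sites. Let $v_J(\phi_a,\phi_b)$ be the minimum of $V_J^\circ$ over the interior variables and over shifts of $\phi_b$ by $2\pi\mathbb Z$. Minimizers have strains at most $\pi$, so $v_J$ is $\pi$-Lipschitz in each variable. Put $X_J=V_J^\circ-v_J$. For disjoint intervals of fixed length,
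$$H-E\ge\sum_J(X_J-C\sqrt\hbar).\tag{10}$$

To prove this, localize each endpoint variable to width $\sqrt\hbar$ by a quadratic partition of unity, at kinetic cost $C\hbar$. Let $H^-$ be $H$ without the $V_J^\circ$ and the interior kinetic terms. Freeze the interior variables of a localized function. Translate the blocks outside the intervals by the optimal multiples of $2\pi$, which preserves $H^-$. Then multiply by Gaussians of variance $\hbar$ at the optimal interior positions. This trial state shows that $H^-+\sum_J(v_J+C\sqrt\hbar)\ge E$ on localized functions. Since $H\ge H^-+\sum_JV_J^\circ$, Eq. (10) follows.

Now take $J=[x-\Lambda_0,x+\Lambda_0]$ and suppose $X_J\le c_*$. Then $|\theta_j|\le\pi+c_*$ in $J$, and $X_{J'}\le c_*$ for every $J'=[a',b']\subset J$. Let $r$ be the sum of the distances of $u_{a'}$ and $u_{b'}$ from $2\pi\mathbb Z$. We have $V_{J'}^\circ(\phi)\le V_{J'}^\circ(\phi^0)+\pi r+c_*$. Round $u_{a'},u_{b'}$ to $2\pi\mathbb Z$, extend $u$ outward by these constants, and apply (8):
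$$\gamma\sum_{a'<y<b'}(1-\cos u_y)\le Cr+c_*.$$
The choice $J'=J$ bounds the sum by $C/\gamma$. Hence some $a'<x$ and $b'>x+1$ have $r\le C(\gamma\Lambda_0)^{-1/2}$. For large $\Lambda_0$ and small $c_*$, this puts $u_x$ and $u_{x+1}$ as close to $2\pi\mathbb Z$ as we wish. By (9) they are within $\rho/2$ of the same multiple.

A bad cell is therefore of one of two types. In the first, some increment over a dyadic time interval of length $2^{-i}$ exceeds $2^{-i/3}$. By (5), this costs a factor $\sum_i2^{i+2}\exp(-2^{i/3}/2\hbar)$ per disjoint cell. In the second, the paths are uniformly Hölder continuous, so $X_J>c_*$ for a time bounded below. By (5) and (10), this costs $e^{-c/\hbar}$ per cell when the rectangles $J\times(k,k+1)$ are disjoint. A fixed fraction of $\mathcal S$ is of one type and disjoint in this sense, and there are at most $2^{|\mathcal S|}$ choices for it. ∎

From now on $\rho=\min(1/10,\gamma/2D)$. For a pair of replicas, call a cell good if it is good for both and, when the two integers differ, contains a link. Such a link is missing with conditional probability below $e^{-1/\hbar}$, so Lemma 2 holds for pairs.

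Consider the rectangle of cells covered by Lemma 2, in a barrier of length $m$ and over a time $\tau\ge m$. A *defect* is a component of bad cells, with corner contacts counted. Let $w\le m$ be large, and suppose all defects have fewer than $w/10$ cells. By planar duality, exactly one component of good cells, the *sea*, touches all four sides. Any other cell is *cut off*: it lies in the bounding box of a defect of some size $r$, and within $r+1$ of a sea cell in its row.

Call the rectangle $w$-*regular* if, in addition, the sea fills $9/10$ of each row. Counting connected sets gives
$$\mathbb P^*(\text{a given cell is cut off by a defect of size}\ge r)\le e^{-cr/\hbar},$$
$$\mathbb P^*(\text{not }w\text{-regular})\le m\tau e^{-cw/\hbar}.\tag{11}$$
For the row condition, note that a deficient row meets disjoint defects of total size at least $m/20$. One cell of each can be marked in that row in at most $2^m$ ways.

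Define the *sheet* of a barrier as $n_I=\Gamma(\operatorname{median}_Iu/2\pi)$. Here $\Gamma$ is the continuous staircase that equals $n$ within $1/4$ of each integer $n$ and is linear in between. In a regular rectangle, $n_I$ is constant and equals the integer of the sea. If two replicas have different sheets, their sea belongs to one cluster and has $|d|\ge\pi$.

If the sheets agree, clusters are small. Let $I^\circ$ be $I$ without $\hbar^{-1/2}$ sites at each end.

**Lemma 3.** *Let $\mu=c\sqrt\gamma$, with $c$ a small absolute constant, and let $\hbar^{-1/2}\le r\le m/10$. Fix a cell at least $m$ away from the top and bottom of the rectangle. The event that the rectangle is regular, the sheets agree, and a route in $I^\circ$ leads from this cell to distance $r$, has $\mathbb P^*\le e^{-\mu r}$.*

*Proof.* Let $\Lambda=\lceil40\gamma^{-1/2}\ln(1/\hbar)\rceil$. Take concentric squares $B\subset B'\subset B''$ of sides $\Lambda,3\Lambda,5\Lambda$. Thicken their vertical sides by one column, so that the boundary values determine the rates of links through those sides. Condition a replica on its values on $\partial B''$ and on $|u|\le\rho$ inside. By (8), the Hessian of its action is a nonnegative diagonal term plus
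$$\mathcal K=-\partial_s^2-\nabla^2+U''(\phi^0)-\gamma/2\ \ge\ \gamma/2.$$

Let $Z$ be the partition function of either annulus. I claim that $\ln Z$ is a function of the inner boundary values plus a function of the outer ones, up to an error $C\Lambda\hbar^4$.

Discretize time and replace the constraint by a steep convex potential; the bounds are uniform in both approximations. Mixed boundary derivatives of $\ln Z$ are covariances. By the Helffer–Sjöstrand representation [15], the covariance matrix lies entrywise between $0$ and $\hbar\mathcal K_D^{-1}$, where $\mathcal K_D$ has Dirichlet conditions on the annulus.

Take smooth cutoffs $\chi_1,\chi_2$ that equal 1 near the respective boundaries and vanish beyond distance 3. The source produced by unit values on boundary $i$ is $\mathcal K_D\chi_i-\mathcal K\chi_i$. The supports are disjoint, so the error is at most
$$4\rho^2\hbar^{-1}\langle\mathcal K\chi_1,\mathcal K_D^{-1}\mathcal K\chi_2\rangle.$$
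Conjugation by an exponential weight of rate $\sqrt\gamma/4$ leaves the real part of $\mathcal K_D$ above $\gamma/4$ [16]. The error is thus at most $C\hbar^{-1}\Lambda e^{-\sqrt\gamma\Lambda/8}$, as claimed.

Consequently, up to a factor $1+O(\Lambda\hbar^4)$, the law in $B'$ does not depend on the values on $\partial B''$. To the same accuracy, the values on $\partial B$ and $\partial B'$ are independent.

Give both replicas the same values on $\partial B''$. A *port* of a square is a lattice point on its top or bottom, or a link through a side. Sum the signs of $d$ over the ports of $B$, and likewise for $B'$. By flipping clusters, the mean of the product of these sums equals the mean number of connected pairs of ports. Given the paths, each sum has a mean that is odd under exchange of replicas and is $O(\Lambda/\hbar)$. So a route crosses from $B$ to $\partial B'$ with probability at most $C\Lambda^3\hbar^2$. For arbitrary boundary values the probability is therefore at most $\hbar$.

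Tile $I^\circ$ times the time interval by squares $B$. Call $B$ open if $B''$ contains a bad cell, or if it is all good with equal integers and has such a crossing. Passing to a subfamily with disjoint $B''$ shows that $k$ given squares are all open with $\mathbb P^*\le\hbar^{ck}$, with $c$ absolute. So open squares join distance $r/4$ to distance $r/2$ with $\mathbb P^*\le e^{-c\sqrt\gamma r}$.

If they do not, a connected arc of closed squares, of diameter at least $r/5$, separates these distances within $I^\circ$. By (11), this arc lies in the sea except on an event with $\mathbb P^*\le e^{-cr/\hbar}$. It then blocks every route. ∎

*Upper bound.*— Constants in this section may depend on $\hbar$. Fix an integer $p\ge7$ with $2/(p+1)<\eta$. For large $r$ put
$$\tau=r^{20p},\qquad m(r)=\lceil100\mu^{-1}\ln\tau\rceil.$$
The key fact is that $\delta/\mu\to0$ as $\gamma\to0$. For small $\gamma$, Lemma 1 shows that any $r$ consecutive sites contain a barrier of length $m(r)$, except with probability $e^{-r^{1/3}}$.

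For a barrier $I$, let $\mathcal Z_I(s)$ be the event that $|d_x(s)|<\pi$ on more than half of $I$. It depends only on unsigned data. Suppose $m(r)\le|I|\le m(2r)$. By (11) and Lemma 3, outside probability $\tau^{-6}$ one of two alternatives holds throughout $|s|\le\tau$:

1. $\mathcal Z_I$ holds, and routes in $I^\circ$ do not reach distance $|I|/10$.
2. $\mathcal Z_I$ fails, and the sea is connected with $|d|\ge\pi$.

I claim that for a fixed interval $I$, a site $y$ within $3r$ of it, and any $y'$,
$$\overline{\mathbf 1_{I\text{ barrier}}\,\mathbb E\big[|d_y(0)|;\ (y,0)\leftrightarrow(y',\tau),\ \mathcal Z_I(\tau)\big]}\le C(r/\tau)^{1/2}.\tag{12}$$
The expectation equals $\mathbb E[d_y(0)Y]$, where $Y=\mathbf 1_{\mathcal Z_I(\tau)}\operatorname{sgn}d_{y'}(\tau)$. Let $x$ be the center of $I$ and $X=\phi_y-\phi_x$. The Markov property gives
$$|\mathbb E[(d_y-d_x)(0)Y]|\le[2G_X(2\tau)]^{1/2},$$
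whose average is bounded by (4).

The remaining term $\mathbb E[d_x(0)Y]$ requires both $\mathcal Z_I(\tau)$ and $(x,0)\leftrightarrow(y',\tau)$. This has probability at most $\tau^{-6}$. Also $\|d_x(0)Y\|_2\le C\sqrt\tau$, by the strain moments and the sum rule $\mathbb E[\phi_x(\tau)-\phi_x(0)]^2\le\hbar\tau$. This proves (12). It also holds with the clamped end in place of $I$, taking $x=0$ and $\mathcal Z$ always true.

Let $I_r$ be the nearest barrier of length $m(r)$ among the $r$ sites to the left of $y$. If $y\le r$, use the clamped end instead. If there is no such barrier, declare that $\mathcal Z_{I_r}$ fails.

When $\mathcal Z_{I_r}$ fails and $\mathcal Z_{I_{2r}}$ holds, alternative 2 produces a connection of the kind in (12). There are $Cr^3$ choices for its endpoints and for $I_{2r}$. Summing over the scales $r,2r,4r,\dots$ up to the clamped end gives
$$\overline{\mathbb P(\mathcal Z_{I_r}(0)\text{ fails})}\le Cr^{-6p}.\tag{13}$$
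On $\mathcal Z_{I_r}(0)$, the value $|d_y|$ is at most $\pi$ plus a sum of $2r$ absolute strains. Hence $\overline{\mathbb P(|d_y|>r^2)}\le Cr^{-6p}$, and $\overline{\mathbb Ed_y^4}\le C$.

Now let $x<y-r$. Enclose $y$ between $I_r$ and a similar barrier on its right, or the free end. If both barriers obey alternative 1, a route from $(y,0)$ to site $x$ must first reach time $\pm\tau$ within distance $r$ of $y$. Equations (12) and (13) then give
$$\overline{\mathbb E[|d_y(0)|;\ (y,0)\leftrightarrow(x,s)]}\le Cr^{-3p}.$$
By (7), the Schwarz inequality and the fourth moment,
$$0\le\overline{G_{xy}(s)}\le C(1+|x-y|)^{-p}\quad\text{for all }s.\tag{14}$$

Apply (4) to $\sum\phi_x\cos(x/r)$ and $\sum\phi_x\sin(x/r)$, for which $|w_j|\le Cr$. This gives
$$\sum_{x,y}\overline{G_{xy}(s)}\cos\frac{x-y}r\le\frac{CNr^2}s.$$
The cosine exceeds $1/2$ for $|x-y|\le r$, so (14) yields $G(s)\le Cr^2/s+Cr^{1-p}$. Choosing $r=s^{1/(p+1)}$, we obtain
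$$G(s)\le Cs^{-1+2/(p+1)}.\tag{15}$$
Since $S_N(\omega)\le C\omega G(1/\omega)$, part (a) follows.

*Two traps.*— For the lower bound take three adjacent intervals $I_L,I_M,I_R$. The middle one is a $\frac12$-barrier of length $\ell$, and hence also a $\gamma$-barrier. The outer ones are $\gamma$-barriers of length $m\ge\ell/\hbar$. The two junctions are the traps, and their *charges* are
$$q=(q_1,q_2)=(n_M-n_L,\ n_R-n_M),\qquad Q=q_1+q_2.$$

Rotating all fields to the right of junction $i$ by an angle $t_i$ preserves both the disorder law and the barriers. It is equivalent to replacing the junction strain by $\Theta_i=\theta+t_i$. We may therefore average over $t\in[0,2\pi]^2$ for the resulting Hamiltonians $H(t)$. The substitution $t\to t+2\pi e_i$ only relabels $q\to q-e_i$.

Choose the three profiles $\phi^0$ with junction strains at most $\pi$, and keep $t$ bounded. Given sheets $n=(n_L,n_M,n_R)$, let the *reference profile* $\phi^n$ equal $\phi^0+2\pi n_I$ on each barrier.

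The cells nearest the junctions lie in the seas, except with $\mathbb P^*\le e^{-c/\hbar}$. The strain moments therefore give
$$\mathbb P^*(q\notin\mathbb Z^2\text{ or }|q|>\hbar^{-1/4})\le\hbar^6.\tag{16}$$
By (11), $q$ changes during a unit time with probability at most $e^{-c_0\ell/\hbar}$. Here $c_0$ depends only on $\Delta$, since the middle barrier has parameter $\frac12$. Set
$$T_0=e^{\kappa\ell/\hbar},\quad T_1=e^{c_0\ell/4\hbar},\quad T_2=e^{2C_1\ell/\hbar},\quad m=\lceil100\mu^{-1}\ln T_2\rceil.$$
The constant $C_1\ge\max(1,c_0)$ is fixed in Lemma 6 and depends only on $\Delta$.

Because $\delta/\mu\to0$, we can choose $\gamma$ so that, for small $\hbar$, the three barriers occur at a given place with probability at least $T_1^{-\eta/10}$. Next choose $\kappa$ below half the constant $c$ in (11), and such that $T_0^2\le T_1^{\eta/10}$. Finally choose $\zeta$ with $D\zeta^2\ll\min(\kappa,1)$.

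Mark the center $a_M$ of $I_M$ and the sites $a_{L}=a_M-\ell$, $a_R=a_M+\ell$. For a pair of replicas, call an integer time $k$ *tame* if three conditions hold:

- The three rectangles over $[k-m,k+m]$ are $\ell$-regular.
- The cells containing marked sites, within time $1/\hbar$ of $k$, lie in the seas.
- At times $k$ and $k+1$,
$$\sum_{x=a_L}^{a_R}\Big[(\phi_x-\phi^n_x)^2+(\phi'_x-\phi^{n'}_x)^2+\hbar^{-1}\mathbf 1_{x\notin\text{sea}}\Big]\le\zeta^2\ell.\tag{17}$$

A given time fails to be tame with $\mathbb P^*\le10^{-3}$. The first two conditions follow from (11). For the third, apply Lemma 2 with $\zeta/200$ in place of $\rho$ to the sites in the sea. A site cut off by a defect of size $r$ deviates by at most $\rho$ plus $2r+5$ terms $|\theta_j|+\pi$, so its mean contribution is at most $e^{-c/\hbar}$. The boundedly many sites near the junctions contribute $O(1/\hbar)$. Markov's inequality completes the estimate.

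By submultiplicativity, among $J$ times spaced by $2m$, fewer than half are tame with $\mathbb P^*\le5^{-J}$.

**Lemma 4.** *Let $a<b$ be marked sites. Condition a replica on its values outside the slab $(a,b)\times(k,k+1)$. Let $\phi^n$ have junction strains $O(\hbar^{-1/4})$ and lie within $\rho$ of the values on the sides of the slab. Let $\xi(s)$ join the bottom and top values, be linear on each third of $[k,k+1]$, and satisfy*
$$\sum_xD_x(\xi_x(s)-\phi^n_x)^2\le\beta\ell,\qquad\beta\ge D\zeta^2.$$
*Here $D_x=D(\frac12)$ in $I_M$ and $D_x=D$ elsewhere. Then $|\phi-\xi|\le\zeta$ throughout the slab with probability at least $e^{-C\beta\ell/\hbar}$, where $C$ is absolute.*

*Proof.* The conditional law is that of Brownian bridges weighted by $\exp(-\int V^\circ_{[a,b]}ds/\hbar)$. Any configuration on part of a barrier can be continued by shifted copies of $\phi^0$, with joining strains at most $\pi$. So (8) gives $V^\circ\ge V^\circ(\phi^n)-O(\hbar^{-1/2})$ everywhere.

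Within $\zeta$ of $\xi$, Taylor's formula gives $V^\circ\le V^\circ(\phi^n)+C\beta\ell$, because $\phi^n$ is stationary except at the junctions and sides. By the Cameron–Martin formula and symmetry, the bridges stay within $\zeta$ of $\xi$ with probability at least $2^{-2\ell}\exp(-\int|\dot\xi|^2ds/2\hbar)$. Finally $\int|\dot\xi|^2ds\le C\beta\ell$. ∎

*Soliton repulsion.*— Call two charges *adjacent* if their difference is $0$, $\pm e_1$, $\pm e_2$ or $\pm(e_1-e_2)$. The next lemma says in particular that the empty and the doubly occupied traps cannot both have nearly the ground-state energy.

**Lemma 5.** *For two replicas of $H(t)$ on $[-T_0,T_0]$, the charges at time 0 fail to be adjacent with $\mathbb P^*\le\hbar^5$.*

*Proof.* By (11) and (16), we may assume that the sheets $n,n'$ are constant and the charges are at most $\hbar^{-1/4}$. The operator of the event is then block diagonal in $(n,n')$, so we fix these values.

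Nonadjacency means that the three numbers $n_I-n'_I$ have range at least 2. Shift $\phi'$ so that two of them have strictly opposite signs, either on neighboring barriers, or on $I_L$ and $I_R$ with zero on $I_M$. Let $a<b$ be the marked sites of these two barriers.

Choose about $T_0/m$ times spaced by $2m$. Up to an error that vanishes as $\ell\to\infty$, the rectangles of the pair are $\ell$-regular and half of these times are tame.

Between $a$ and $b$, seas of opposite sign run from bottom to top. Hence no route joins $a$ to $b$. Flip all clusters that meet the sites $x\ge b$. This involution preserves the weight. At times $\pm T_0$ it exchanges the replicas on a set of sites, for which there are at most $4^{2\ell}$ choices in all. Each choice acts unitarily on the boundary vectors. It therefore suffices to bound $\mathbb P^*$ of the image, and multiply by $4^{2\ell}$.

In the image there is still no route from $a$ to $b$. However, the reference profiles have been exchanged on the barrier containing $b$, so their difference now has one sign on $[a,b]$, say nonnegative. At the formerly tame times, the total squared deviation from the new profiles is at most $C\zeta^2\ell$. The last term in (17) pays for the sites outside the seas.

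In each such slab, apply Lemma 4 to steer the first replica $2\zeta$ above its profile and the second $2\zeta$ below its profile during the middle third. Then $d\ge2\zeta$ on $[a,b]$, and each bond carries a link with probability above $1/2$. The slab is thus crossed with conditional probability at least
$$e^{-CD\zeta^2\ell/\hbar}\ge T_0^{-1/2}.$$
The slabs are independent given their exterior. So the image has $\mathbb P^*\le\exp(-cT_0^{1/2}/m)$, which overwhelms $4^{2\ell}$. ∎

*Soliton tunneling.*— The next lemma says that, at fixed total charge, the traps reach equilibrium within time $T_2$, whatever the state of the rest of the chain. For integers $Q_0,z$ define, at time 0,
$$\chi=(1-|Q-Q_0|)_+,\qquad f=\min\{1,(z+1-q_1)_+\}.$$
These are Lipschitz versions of the indicators of $Q=Q_0$ and $q_1\le z$. Extend $\mathcal T_F$ linearly to signed $F$.

**Lemma 6.** *For two replicas of $H(t)$ on $[-T_2,T_2]$ and any unit vector $\Phi\ge0$,*
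$$|\langle\Phi,\mathcal T_{\chi\chi'(f-f')}\Phi\rangle|\le T_2^{-5}.$$

*Proof.* Up to $\mathbb P^*\le T_2^{-7}$, the outer sheets are constant. We may therefore replace them in $\chi,\chi',f,f'$ by their values at time $-T_2$, and fix these by block diagonality. Shift $\phi'$ so that the left sheets agree. The factor $\chi\chi'$ forces the right sheets to agree as well.

The integrand is now odd under flipping all clusters that meet $I_M\times\{0\}$. Configurations in which these clusters stay within the three barriers and within $|s|<T_2/2$ therefore cancel. By (11) and Lemma 3, up to $\mathbb P^*\le T_2^{-7}$, no route in $I_L^\circ$ or $I_R^\circ$ starting at such times reaches distance $m/10$. It remains to block routes in the time direction.

Divide $(0,T_2/2)$ and $(-T_2/2,0)$ into blocks of length $2T_0$. Call a block with center $k$ *ready* if:

- the time $k$ is tame, the charges are at most $\hbar^{-1/4}$, and $|n_M-n'_M|\le1$;
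- no route outside $(a_L,a_R)$ joins the strip $[k,k+1]$ to $a_L$ or $a_R$ at a time farther than $1/\hbar$ from $k$, while staying within $m/10$ of that endpoint.

By Lemmas 3 and 5, the event that a block has equal outer sheets but is not ready has $\mathbb P^*\le10^{-2}$. By submultiplicativity, half the blocks on each side are ready, up to an error $e^{-cT_2/T_0}$.

Condition on everything except the paths and links in the slabs $(a_L,a_R)\times(k,k+1)$, and the links on the two end bonds within time $1/\hbar$ of each $k$. The consequences of readiness used below are properties of the conditioned data.

In a ready block, use Lemma 4 to steer the replicas first to $\phi^n\pm2\zeta$ and then to $\phi^n\mp2\zeta$. Every interior $d_x$ then changes sign. The two reference profiles differ only on $I_M$, and by at most $2\pi$, so $\beta$ depends only on $\Delta$. Requiring that none of the unconditioned links be present costs a further factor $e^{-C\ell/\hbar}$. The total probability is at least $e^{-C_1\ell/\hbar}=T_2^{-1/2}$, which defines $C_1(\Delta)$.

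When this event occurs, no route passes through the slab, and readiness excludes routes around it. The trials are conditionally independent. All trials on one side fail with probability at most $\exp(-cT_2^{1/2}/T_0)$. ∎

*Lower bound.*— On $[-T,T]$, changing $t$ to $t'$ multiplies the path weight by
$$R=\exp\Big\{-\hbar^{-1}\!\int[V_{t'}-E(t')-V_t+E(t)]\,ds\Big\}.$$
Equations (5) and (6) give $|E(t')-E(t)|\le C|t'-t|$ and
$$\mathbb E^*R^{\lambda}\le e^{C|\lambda||t'-t|T/\hbar}\quad\text{for }|\lambda||t'-t|\le1.\tag{18}$$

Call $q\in\mathbb Z^2$ *likely* at $t$ if it has ground-state probability at least $\hbar$. By (16), all other values have total probability $O(\hbar^{1/2})$.

If $|t-t'|\le T_0^{-2}$, a charge likely at $t$ is adjacent to every charge likely at $t'$. Otherwise Lemma 5, Eq. (18) and the Schwarz inequality would give $\hbar^2\le2\hbar^{5/2}$. So the charges likely anywhere in a set of that diameter lie in one triangle, $\{v,v+e_1,v+e_2\}$ or $\{v,v-e_1,v-e_2\}$.

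We now select one likely charge for each $t$. Let $Q_0(t)$ be the most probable integer value of $Q$, the smallest in case of a tie. Its probability exceeds $1/3$. With this $Q_0$, put
$$F_t(z)=\mathbb E_t[\chi f]/\mathbb E_t[\chi].$$
For $\lambda\in[\frac13,\frac23]$ define
$$A_1(t)=\min\{z:F_t(z)\ge\lambda\},\qquad A_2(t)=Q_0(t)-A_1(t).$$
The likely charges with $Q=Q_0$ have at most two values of $q_1$, and these are consecutive. Hence $A(t)$ is likely. Also $A(t+2\pi e_i)=A(t)-e_i$.

Cover a period square by a grid of mesh $\epsilon_0\in[T_0^{-2}/4,\,T_0^{-2}/2]$, and divide its edges into steps of length $\epsilon\asymp T_2^{-3}$. Call a step *neutral* if $A$ changes by $\pm(e_1-e_2)$ across it.

There must be a neutral step. Suppose not. Around each mesh square, $A$ then makes a closed walk on the two perpendicular sides of a triangle, so $\oint A_1\,dA_2=0$. Summing over mesh squares gives zero for the period square. But the relation $A(t+2\pi e_i)=A(t)-e_i$ makes that integral equal to 1.

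The grid has at most $C/\epsilon_0\epsilon$ steps. A neutral step from $t$ to $t'=t+\epsilon e_i$ has $Q_0(t)=Q_0(t')$. It also has $\lambda$ between $F_t(z)$ and $F_{t'}(z)$, where $z$ is fixed by the triangle and does not depend on $\lambda$. Averaging over $\lambda$ and over translations of the grid gives
$$\sum_{i=1,2}\int d^2t\ \mathbf 1_{Q_0(t)=Q_0(t')}\,|F_{t'}(z)-F_t(z)|\ge c\,\epsilon_0\epsilon.\tag{19}$$

To express the difference as a correlation, put $g=\chi[f-F_t(z)]$, so that $\mathbb E_tg=0$. Lemma 6 for $H(t')$, with $\Phi=\Psi_t\otimes\Psi_{t'}$, gives
$$\mathbb E_t[Rg]=\mathbb E_t[R\chi]\,[F_{t'}(z)-F_t(z)]+O(T_2^{-5}).$$
By (18), $R$ may be expanded to first order with error $O(\epsilon^2T_2^2/\hbar^2)$. Therefore
$$\frac{|F_{t'}(z)-F_t(z)|}{\epsilon}\le\frac C\hbar\Big|\int_0^{T_2}\operatorname{Cov}(g(0),\Theta_i(s))\,ds\Big|+\frac{C}{\hbar^2T_2}.\tag{20}$$

The function $g$ depends only on $q$, so it is slow:
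$$\|g(0)-g(-T_1)\|_2^2\le CT_1e^{-c_0\ell/\hbar}=CT_1^{-3}.$$
The integral over $[0,T_1]$ in (20) thus equals the integral over $[T_1,2T_1]$, up to $O(T_1^{-1/2})$. This error is much smaller than $\hbar\epsilon_0$. Since $g$ is Lipschitz, Eqs. (3), (19) and (20) yield
$$\int d^2t\int_{T_1}^{T_2}ds\sum_{x,y\in I_L\cup I_M\cup I_R}G_{xy}(s)\ge c\hbar\epsilon_0.$$

Average over the disorder and sum over the positions of the three barriers. Every $G_{xy}$ is nonnegative, and each pair $(x,y)$ is counted at most $3m$ times. For $N\ge6m$ this gives
$$\int_{T_1}^{T_2}G(s)\,ds\ge\frac{c\hbar\epsilon_0}{m}\,T_1^{-\eta/10}\ge T_1^{-\eta/3}.\tag{21}$$

The left side equals $\int(e^{-\omega'T_1}-e^{-\omega'T_2})\,\nu(d\omega')/\omega'$. Suppose that $S_N(\omega')<\omega'^{\,2+\eta}$ throughout $[T_2^{-2},T_1^{-1/2}]$, and split this integral into three ranges.

- Frequencies below $T_2^{-2}$ contribute at most $eT_2G(T_2^2)=O(T_2^{-1/2})$, by (15).
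- The middle range contributes $O(T_1^{-\eta/2})$, by (2) and integration by parts.
- Frequencies above $T_1^{-1/2}$ contribute $O(T_1e^{-\sqrt{T_1}})$, by the sum rule $\int\omega'\nu(d\omega')=\hbar/2$.

This contradicts (21) for large $\ell$.

Given $\omega$, take the least $\ell$ with $T_1^{-1/2}\le\omega$. For small $\omega$ we then have $6m\le\ln^2\omega$ and $T_2^{-2}\ge\omega^M$, where $M=1+32C_1/c_0$. This proves part (b). ∎

*Relation to experiments.*— In a sufficiently rigid chain, nearly linear conductivity never gives way to the MHB law, even at zero temperature. No Coulomb tail is needed, so the result bears on screened systems such as pinned Josephson-junction chains [17].

The theorem has three limitations. The lower bound is proved at some frequency in every window $[\omega^M,\omega]$, not at every frequency. The sharper law $\omega^{1+\mathrm{const}\cdot K}\ln^2\omega$ suggested by the heuristic picture remains a conjecture. Finally, $\hbar_0$ depends on the disorder strength, and nothing is claimed for $K$ of order one.

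---

[1] M. M. Fogler, Phys. Rev. Lett. **88**, 186402 (2002); cond-mat/0106350.

[2] N. F. Mott, Philos. Mag. **17**, 1259 (1968); V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974).

[3] B. Rosenow and T. Nattermann, cond-mat/0408042.

[4] N. Dupuis and R. Daviet, arXiv:1912.08236.

[5] T. Giamarchi and P. Le Doussal, Phys. Rev. B **53**, 15206 (1996).

[6] S. Takayoshi and T. Giamarchi, arXiv:2206.00023.

[7] A. Klein, O. Lenoble, and P. Müller, Ann. of Math. **166**, 549 (2007).

[8] A. I. Larkin and P. A. Lee, Phys. Rev. B **17**, 1596 (1978).

[9] B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **54**, 218 (1981).

[10] S. Gopalakrishnan *et al.*, Phys. Rev. B **92**, 104202 (2015).

[11] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[12] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[13] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge, 1989).

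[14] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005); R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988). For continuous-time percolation in disordered quantum systems, see M. Aizenman, A. Klein, and C. M. Newman, in *Phase Transitions: Mathematics, Physics, Biology* (World Scientific, 1993).

[15] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] M. Houzet and L. I. Glazman, Phys. Rev. Lett. **122**, 237701 (2019).
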